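\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=3cm,letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}

\newtheorem{question}{Question}
\newtheorem*{answer}{Answer}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{Difference equations that list all words:\\
Short proofs of universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

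\begin{abstract}
We give short proofs of the theorems of Pogudin, Scanlon and Wibmer on solutions of difference equations in sequences. The main tool is an explicit system of six equations that forces one of its unknowns to contain every finite word. From this one system we deduce that
\begin{itemize}
  \item the strong difference Nullstellensatz, valid over uncountable algebraically closed fields, fails over $\overline{\QQ}$ for nine equations in eight unknowns;
  \item membership in radical difference ideals is undecidable;
  \item solvability of difference equations in real sequences is undecidable.
\end{itemize}
The construction replaces the piecewise polynomial dynamics of the original proofs, and Post's correspondence problem replaces Hilbert's tenth problem.
\end{abstract}

\section{Introduction}

The sequences with entries in a field $k$ form a ring, on which the shift $\sigma$ acts as an endomorphism. A polynomial relation between unknown sequences and their shifts is called a difference equation. As in algebraic geometry, one asks whether a system $F=0$ has a solution and whether a further equation $g=0$ holds on all of its solutions. One also asks whether the answers can be read off from the ideal generated by the shifts of $F$.

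Ovchinnikov, Pogudin and Scanlon~\cite{OPS} settled the first problem for algebraically closed $k$: a finite system is solvable in $k^\NN$ exactly when this ideal is proper, and properness is decidable. Pogudin, Scanlon and Wibmer~\cite{PSW} then showed that the neighboring problems behave differently:
\begin{itemize}
  \item the strong Nullstellensatz holds for uncountable algebraically closed $k$, but fails for $\overline{\QQ}$;
  \item no algorithm decides whether $F=0$ implies $g=0$, or whether $F=0$ has a real solution.
\end{itemize}
The negative results account for most of the work in~\cite{PSW}. There, a general lemma converts iteration of a piecewise polynomial map into difference equations. One such map, on five-dimensional space, performs repeated division by three and yields the counterexample. Another enumerates tuples of integers and, taken in $n!$ permuted copies, yields a reduction from Hilbert's tenth problem~\cite{Mat}. The real case has a separate reduction from the same problem. We know of no later simplification of these proofs, which leave two natural questions.

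\begin{question}[size of the counterexample]
The system over $\overline{\QQ}$ is left implicit in~\cite{PSW} because of its size. Is there one small enough to write down?
\end{question}

\begin{answer}
Yes. It consists of the six equations~\eqref{eq:G} with $b=4$ and the three equations~\eqref{eq:counter}.
\end{answer}

\begin{question}[source of undecidability]
Is the negative solution of Hilbert's tenth problem needed?
\end{question}

\begin{answer}
No. Post's elementary theorem on matching words suffices (Theorems~\ref{thm:member} and~\ref{thm:real}).
\end{answer}

Both answers come from the observation that equations need not \emph{compute} the digits of a number. It is enough that they \emph{check} them. We take an unknown sequence of digits, cut it into blocks of lengths $1,2,3,\ldots$, and require Horner's rule to return $\ell$ on the block of length $\ell$. The sequence is then a padded form of Champernowne's sequence~\cite{Cha}, so it contains every word. If each digit is read as an instruction to apply a polynomial map, with $0$ meaning ``start again'', a single solution runs through all compositions of these maps.

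Several ingredients are taken from~\cite{PSW}: the use of $g\neq0$ to mark a starting time, auxiliary unknowns that test for zero, the three operations generating the integer polynomials up to sign, and a decreasing counter constrained to be a sum of four squares. Encoding Post's problem in positional notation is classical, see Paterson~\cite{Pat}. The new step is Lemma~\ref{lem:words} and its use in Proposition~\ref{prop:orbit}. For completeness we also prove the positive Nullstellensatz and the result on grids; those two arguments are essentially the ones in~\cite{PSW}, and we claim no novelty for them. No result of~\cite{PSW} is assumed. For a recent undecidability theorem about inequalities along the orbit of a single polynomial map, see Moosbrugger~\cite{Moo}.

\section{Preliminaries}

\subsection{Equations in sequences}

Let $M$ be a monoid, $k$ a field and $\bX$ a finite tuple of unknowns. We write $k\{\bX\}$ for the polynomial ring over $k$ in the indeterminates $\sigma^m(\bX)$, $m\in M$. The monoid acts on this $k$-algebra by $\sigma^m(\sigma^{m'}(\bX))=\sigma^{mm'}(\bX)$. For an extension field $K$ of $k$, it acts on the ring of sequences $K^M$ by $\sigma^m(x)_{m'}=x_{m'm}$. When $M$ is $\NN=\{0,1,\ldots\}$ or $\ZZ$, we put $\sigma=\sigma^1$.

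For a tuple $\bx$ of sequences, evaluation $f\mapsto f(\bx)$ is the unique $k$-algebra homomorphism $k\{\bX\}\to K^M$ that commutes with the action and sends $\bX$ to $\bx$. We call $\bx$ a \emph{solution} of $F\subseteq k\{\bX\}$ if $f(\bx)=0$ for all $f\in F$. It satisfies $g\neq0$ if \emph{some} term of $g(\bx)$ is nonzero. Unknowns are written in capitals, and the corresponding sequences in lower case.

Let $[F]$ be the ideal generated by all $\sigma^m(f)$ with $f\in F$ and $m\in M$. Since $K^M$ is reduced,
\begin{equation}\label{eq:easy}
  \text{every element of $\sqrt{[F]}$ vanishes on every solution of $F$ in $K^M$.}
\end{equation}
We denote by $\mathcal{I}(\mathcal{V}(F))$ the set of elements of $k\{\bX\}$ that vanish on all solutions of $F$ in $k^M$.

\subsection{Post's correspondence problem}

A \emph{match} for a list $(p_1,q_1),\ldots,(p_s,q_s)$ of pairs of nonempty words over $\{1,2\}$ is a nonempty sequence of indices $j_1,\ldots,j_m$ with $p_{j_1}\cdots p_{j_m}=q_{j_1}\cdots q_{j_m}$. By Post's theorem~\cite{Post}, no algorithm decides whether a given list has a match.

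\section{Main results}

The statements below are Theorems 3.1, 3.2, 3.6 and 3.7, Corollary 3.8, and Propositions 3.9 and 3.10 of~\cite{PSW}, with some bounds on the systems added.

\subsection{Universality and its limits}

\begin{theorem}[Strong Nullstellensatz]\label{thm:null}
If $k$ is algebraically closed and $|k|>|M|$, then $\mathcal{I}(\mathcal{V}(F))=\sqrt{[F]}$ for all $F\subseteq k\{\bX\}$.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $k=\overline{\QQ}$ and let $M$ be $\NN$ or $\ZZ$. Some system $F$ of nine equations in eight unknowns, of order at most one, satisfies $\mathcal{I}(\mathcal{V}(F))\supsetneq\sqrt{[F]}$.
\end{theorem}

\subsection{Undecidable problems}

In this subsection $k$ is any field of characteristic zero. The input consists of a finite system $F$, and in Theorem~\ref{thm:member} also a polynomial $g$, over a fixed computable subfield $k_0\subseteq k$.

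\begin{theorem}\label{thm:member}
Let $M$ be $\NN$ or $\ZZ$. No algorithm decides whether $F=0$, $g\neq0$ has a solution in $k^M$, or, equivalently, whether $g$ vanishes on all solutions of $F$ in $k^M$. No algorithm decides whether $g\in\sqrt{[F]}$. Both assertions hold already for a fixed $g$ and systems of order at most one in ten unknowns.
\end{theorem}

\begin{theorem}\label{thm:real}
Let $M$ be $\NN$ or $\ZZ$ and let $k\subseteq\RR$. No algorithm decides whether $F$ has a solution in $k^M$.
\end{theorem}

\begin{proposition}\label{prop:monoids}
Let $M$ be the free monoid on two generators, $\NN^2$ or $\ZZ^2$. No algorithm decides whether $F$ has a solution in $k^M$.
\end{proposition}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:null}}

The theorem follows from~\eqref{eq:easy} and the next lemma. The dimension count in its proof is the standard one for the Nullstellensatz over large fields, see~\cite{Lang,Ami}.

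\begin{lemma}\label{lem:point}
If $g\notin\sqrt{[F]}$, then $F=0$, $g\neq0$ has a solution in $K^M$ for some extension field $K$ of $k$. If $k$ is algebraically closed and $|k|>|M|$, one can take $K=k$.
\end{lemma}

\begin{proof}
Let $K$ be the quotient of the nonzero ring $(k\{\bX\}/[F])[1/g]$ by a maximal ideal, and let $\psi\colon k\{\bX\}\to K$ be the natural map. The homomorphism $f\mapsto(\psi(\sigma^m(f)))_{m\in M}$ commutes with the action, so it is evaluation at some $\bx$. It kills $F$, and it does not kill $g$ because $\psi(g)\neq0$.

Let $k$ be algebraically closed with $|k|>|M|$. If $M$ is finite, then $K$ is a finitely generated $k$-algebra, and $K=k$ by Hilbert's Nullstellensatz. If $M$ is infinite, then $K$ is spanned by the monomials in the $\psi(\sigma^m(\bX))$ and $1/\psi(g)$, so $\dim_kK\leq|M|$. An element $\tau\in K\smallsetminus k$ would be transcendental and give $|k|$ linearly independent elements $1/(\tau-\lambda)$, $\lambda\in k$. Hence $K=k$.
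\end{proof}

\begin{remark}
The same proof applies when $M$ acts nontrivially on $k$ and $k$ is embedded in $K^M$ by $\lambda\mapsto(\sigma^m(\lambda))_{m\in M}$. This gives Theorems 4.1 and 4.2 of~\cite{PSW}.
\end{remark}

\subsection{A system that lists all words}

Until Section~\ref{sec:monoids}, $M$ is $\NN$ or $\ZZ$ and $K$ is a field of characteristic zero. Fix a base $b\geq2$. We use five unknowns: a timer $T$, a block number $N$, a digit $E$, an accumulator $A$, and an auxiliary unknown $W$. With the abbreviation $Z:=1-TW$, let $G_b$ be the system
\begin{equation}\label{eq:G}
\begin{aligned}
  TZ&=0, &\qquad \sigma(T)&=T-1+Z(N+1),\\
  E(E-1)\cdots(E-b+1)&=0, & \sigma(N)&=N+Z,\\
  Z(A-N)&=0, & \sigma(A)&=(1-Z)\,bA+E.
\end{aligned}
\end{equation}
The equation $TZ=0$ says that $w_i=1/t_i$ whenever $t_i\neq0$. Thus $z_i=1$ if $t_i=0$, and $z_i=0$ otherwise. The other five equations then say that every $e_i$ is a digit in $\{0,\ldots,b-1\}$, that
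\begin{equation}\label{eq:step}
  (t_{i+1},n_{i+1},a_{i+1})=
  \begin{cases}
    (t_i-1,\;n_i,\;ba_i+e_i) & \text{if } t_i\neq0,\\
    (n_i,\;n_i+1,\;e_i) & \text{if } t_i=0,
  \end{cases}
\end{equation}
and that
\begin{equation}\label{eq:check}
  a_i=n_i\quad\text{whenever } t_i=0.
\end{equation}

\begin{example}
Here is part of a solution for $b=2$. The digit blocks $1$, $10$, $011$, $0100$ are the numbers $1,2,3,4$. Each block is checked by~\eqref{eq:check} in the column that follows it.
\[
\begin{array}{c|cc|c|cc|ccc|cccc|c}
 i   & -2 & -1 & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\ \hline
 t_i & 2 & 1 & 0 & 0 & 1 & 0 & 2 & 1 & 0 & 3 & 2 & 1 & 0\\
 n_i & 0 & 0 & 0 & 1 & 2 & 2 & 3 & 3 & 3 & 4 & 4 & 4 & 4\\
 a_i & 0 & 0 & 0 & 1 & 1 & 2 & 0 & 1 & 3 & 0 & 1 & 2 & 4\\
 e_i & 0 & 0 & 1 & 1 & 0 & 0 & 1 & 1 & 0 & 1 & 0 & 0 & 0
\end{array}
\]
\end{example}

\begin{lemma}\label{lem:words}
\leavevmode
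\begin{enumerate}
  \item[(a)] If $t$ has at least two zeros in a solution of $G_b$ in $K^M$, then every finite word over $\{0,\ldots,b-1\}$ occurs as a string of consecutive terms of $e$.
  \item[(b)] $G_b$ has a solution in $\QQ^\ZZ$ with $t_0=t_1=0$, with $t_i\in\NN$ for all $i$, and with $e_i=0$ for $i<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $\ell\geq1$, let $B_\ell$ be the base-$b$ expansion of $\ell$, padded with leading zeros to length $\ell$. It exists because $\ell<b^\ell$.

Suppose that $e$ is a sequence of digits, that~\eqref{eq:step} holds, and that $t_i=0$. Put $\ell=n_i+1$. After index $i$, the timer takes the values $\ell-1,\ell-2,\ldots$ until its next zero. So there is a next zero if and only if $\ell$ is a positive integer. In that case it is at $i+\ell$, and
\[
  n_{i+\ell}=\ell,\qquad a_{i+\ell}=e_ib^{\ell-1}+e_{i+1}b^{\ell-2}+\cdots+e_{i+\ell-1}.
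\]
Hence~\eqref{eq:check} holds at $i+\ell$ if and only if $e_i\ldots e_{i+\ell-1}=B_\ell$. The argument now repeats from $i+\ell$, with $\ell+1$ in place of $\ell$. Therefore~\eqref{eq:check} holds at all indices after $i$ if and only if
\begin{equation}\label{eq:blocks}
  e_ie_{i+1}e_{i+2}\ldots=B_\ell B_{\ell+1}B_{\ell+2}\ldots
\end{equation}

(a) Take for $i$ the earlier of two zeros. Then $\ell$ is a positive integer and~\eqref{eq:blocks} holds. A word $\omega$ occurs in the expansions $1\omega0\ldots0$ of arbitrarily large integers, so it occurs in $e$.

(b) Put $(t_i,n_i,a_i)=(-i,0,0)$ for $i\leq0$ and $e_i=0$ for $i<0$. This satisfies~\eqref{eq:step} for $i<0$ and~\eqref{eq:check} for $i\leq0$. Put $e_0e_1\ldots=B_1B_2\ldots$ and define the remaining terms of $t,n,a$ by~\eqref{eq:step}. The argument above, with $i=0$ and $\ell=1$, gives~\eqref{eq:check} for $i>0$, as well as $t_1=0$ and $t_i\in\NN$. Finally, put $w_i=1/t_i$ if $t_i\neq0$ and $w_i=0$ otherwise.
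\end{proof}

\subsection{From words to orbits}

Let $\bY=(Y_1,\ldots,Y_r)$. Fix a point $\bv\in\QQ^r$, a polynomial $h\in\QQ[\bY]$, and polynomial maps $\phi_1,\ldots,\phi_s\in\QQ[C,\bY]^r$ depending on a parameter $C$, where $s\geq1$. For $c\in K$, let $O(c)\subseteq K^r$ be the smallest set that contains $\bv$ and is stable under all the maps $\phi_j(c,\cdot)$.

Let $\phi_0$ be the constant map with value $\bv$, and let $L_0,\ldots,L_s$ be the Lagrange basis polynomials for the nodes $0,\ldots,s$. Thus $L_j(j)=1$, and $L_j$ vanishes at the other nodes. We define $F$ to be $G_{s+1}$ together with
\begin{equation}\label{eq:F}
  \sigma(C)=C,\qquad \sigma(\bY)=\sum_{j=0}^sL_j(E)\,\phi_j(C,\bY),\qquad U\,h(\bY)=1,
\end{equation}
where $U$ is a new unknown, and we put $g:=Z\,\sigma(Z)$. The equations~\eqref{eq:F} say that $C$ takes a constant value $c$, that $\by_{i+1}=\phi_{e_i}(c,\by_i)$, and that $h(\by_i)$ is nonzero with inverse $u_i$.

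\begin{proposition}\label{prop:orbit}
The following are equivalent:
\begin{enumerate}
  \item[(i)] for some $c\in K$, the polynomial $h$ has no zero in $O(c)$;
  \item[(ii)] $F=0$, $g\neq0$ has a solution in $K^M$.
\end{enumerate}
If $K\subseteq\RR$, they are also equivalent to:
\begin{enumerate}
  \item[(iii)] $F=0$, $T=S_1^2+S_2^2+S_3^2+S_4^2$ has a solution in $K^M$, where the $S_j$ are new unknowns.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i), and take the solution of $G_{s+1}$ from Lemma~\ref{lem:words}(b). Put $\by_i=\bv$ for $i\leq0$ and $\by_{i+1}=\phi_{e_i}(c,\by_i)$ for $i\geq0$. This recurrence also holds for $i<0$, where $e_i=0$. Every $\by_i$ lies in $O(c)$, so we may put $u_i=1/h(\by_i)$. We obtain a solution of $F$ in $K^\ZZ$, which restricts to one in $K^\NN$. It satisfies (ii) because $z_0z_1=1$. It extends to a solution of (iii) because each $t_i\in\NN$ is a sum of four integer squares, by Lagrange's theorem.

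Conversely, in a solution as in (ii) or (iii), the timer has at least two zeros. In case (ii), $z_iz_{i+1}\neq0$ for some $i$, so $t_i=t_{i+1}=0$. In case (iii), the timer is nonnegative and drops by $1$ whenever it is nonzero, so it has infinitely many zeros. Let $c$ be the value of $C$. Any point of $O(c)$ is obtained from $\bv$ by applying some maps $\phi_{j_1}(c,\cdot),\ldots,\phi_{j_m}(c,\cdot)$ in turn, with $m\geq0$. By Lemma~\ref{lem:words}(a), there is an $i$ with $e_i\ldots e_{i+m}=0j_1\ldots j_m$. Then $\by_{i+1}=\bv$, and $\by_{i+m+1}$ is the given point. Hence $h$ does not vanish there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Take $r=1$, $\bv=1$, $h=Y$, and the three maps $\phi_1=Y+1$, $\phi_2=CY$, $\phi_3=-CY$, as in \cite[Lemma~4.11]{PSW}. The system $F$ consists of $G_4$ and
\begin{equation}\label{eq:counter}
  \sigma(C)=C,\qquad
  \sigma(Y)=L_0(E)+L_1(E)(Y+1)+\bigl(L_2(E)-L_3(E)\bigr)CY,\qquad UY=1.
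\end{equation}
Let $\mathcal{P}$ be the set of nonzero $p\in\ZZ[C]$ with $p(0)\geq0$. It contains $1$ and is stable under the three maps. Every $p\neq1$ in $\mathcal{P}$ has the form $q+1$ (if $p(0)>0$) or $\pm Cq$ (if $p(0)=0$) with $q\in\mathcal{P}$. By induction on the degree and then on the constant term, the three maps generate $\mathcal{P}$ from $1$. Thus $O(c)=\{p(c)\mid p\in\mathcal{P}\}$. Every nonzero integer polynomial lies in $\mathcal{P}$ up to sign, so $0\in O(c)$ if and only if $c$ is algebraic.

By Proposition~\ref{prop:orbit}, the system $F=0$, $g\neq0$ has no solution over $\overline{\QQ}$, but has one over $\mathbb{C}$. The first fact gives $g\in\mathcal{I}(\mathcal{V}(F))$. The second gives $g\notin\sqrt{[F]}$, by~\eqref{eq:easy}. \qed

\subsection{Proofs of Theorems~\ref{thm:member} and~\ref{thm:real}}\label{sec:post}

For a word $p$ over $\{1,2\}$, let $|p|$ be its length and $\overline{p}$ the integer with decimal expansion $p$. Distinct words give distinct integers. Given a list $(p_1,q_1),\ldots,(p_s,q_s)$, take $r=3$ and
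\[
  \bv=(0,0,1),\qquad
  \phi_j=\bigl(10^{|p_j|}Y_1+\overline{p_j},\;10^{|q_j|}Y_2+\overline{q_j},\;0\bigr),\qquad
  h=Y_1-Y_2+Y_3.
\]
The set $O=O(c)$ does not depend on $c$ or $K$. It consists of $\bv$ and the points
\[
  \bigl(\overline{p_{j_1}\cdots p_{j_m}},\;\overline{q_{j_1}\cdots q_{j_m}},\;0\bigr),\qquad m\geq1.
\]
So $h$ has a zero in $O$ if and only if the list has a match. The system $F$ is computable from the list. It has rational coefficients, order one, and the ten unknowns $T,W,N,A,E,C,Y_1,Y_2,Y_3,U$.

By Proposition~\ref{prop:orbit}, if there is no match, then $F=0$, $g\neq0$ is solvable over every field of characteristic zero. If there is a match, it is solvable over none. By~\eqref{eq:easy} and Lemma~\ref{lem:point}, it follows that $g\in\sqrt{[F]}$ if and only if there is a match, whether the ideal is formed over $k_0$ or over $k$. For $K=k\subseteq\RR$, the system in (iii) is solvable if and only if there is no match. Both theorems now follow from Post's theorem. \qed

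\subsection{Proof of Proposition~\ref{prop:monoids}}\label{sec:monoids}

Let $M$ be free on $\alpha,\beta$. Here the index set already contains all words, so $G_b$ is not needed. With $\bv$, $\phi_j$ and $h$ as in Section~\ref{sec:post} and $\phi_0=\bv$, put $\gamma_j=\beta\alpha^j$ and consider
\[
  \sigma^{\gamma_j}(\bY)=\phi_j(\bY)\quad(0\leq j\leq s),\qquad U\,h(\bY)=1.
\]
In any solution, the terms of $\by$ at the indices $\gamma_0\gamma_{j_1}\cdots\gamma_{j_m}$ exhaust $O$, so there is no match. Conversely, suppose there is no match. A word ends in at most one $\gamma_j$. By induction on length, we can therefore put $\by_{\omega\gamma_j}=\phi_j(\by_\omega)$, and $\by_\omega=\bv$ if $\omega$ ends in no $\gamma_j$. All terms lie in $O$, so $u_\omega=1/h(\by_\omega)$ completes a solution. Post's theorem applies again.

For $\ZZ^2$ and $\NN^2$ we follow~\cite{PSW} and use Berger's theorem~\cite{Ber}: it is undecidable whether translates of finitely many given unit squares with colored edges tile the plane, with equal colors on common edges. Number the tiles $1,\ldots,s$. By interpolation, choose rational polynomials $H$ and $H'$ whose zeros in $\{1,\ldots,s\}^2$ are the pairs allowed as horizontal and as vertical neighbors, respectively. The solutions of
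\[
  (X-1)\cdots(X-s)=H\bigl(X,\sigma^{(1,0)}(X)\bigr)=H'\bigl(X,\sigma^{(0,1)}(X)\bigr)=0
\]
in $k^M$ are the tilings of the plane if $M=\ZZ^2$, and of the quadrant if $M=\NN^2$. A tiling of the quadrant contains arbitrarily large squares, so by K\"onig's lemma the quadrant can be tiled exactly when the plane can. \qed

\end{document}
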